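\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\VV}{\mathfrak V}
\newcommand{\UU}{\mathfrak U}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Ab}{\mathfrak A}
\newcommand{\NN}{\mathfrak N}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title{Verbal wreath products, equalizers and conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary variety of groups, we describe the image of the Shmel'kin embedding of $F/V(R)$ into the verbal wreath product. This solves Problem 7.58 of the Kourovka Notebook. We also extend to arbitrary varieties the classical theorems on the conjugacy problem and conjugacy separability of $F/V(R)$. In particular, the free groups of every product of nilpotent and locally finite varieties are conjugacy separable.
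\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a free group with basis $X$, let $R$ be a normal subgroup of $F$, and let $G=F/R$. The image of $f\in F$ in $G$ is denoted by $\bar f$. For a variety of groups $\VV$ we write $V(H)$ for the corresponding verbal subgroup of a group $H$, and we put
$$E=F/V(R).$$
The free groups of a product variety $\VV\UU$ have this form, with $R=U(F)$.

Let $B$ be the $\VV$-free group with basis $\{t_{g,x}\mid g\in G,\ x\in X\}$. The \textit{verbal wreath product} is the group $W=B\rtimes G$, where $ht_{g,x}h^{-1}=t_{hg,x}$. Shmel'kin \cite{Sh65}, \cite{Sh67} proved that the homomorphism
$$\mu:E\to W,\qquad x\mapsto t_{1,x}\,\bar x,$$
is injective. For the variety $\Ab$ of abelian groups, $B$ is the free $\Z[G]$-module on $X$ and $\mu$ is the Magnus embedding. In this case Remeslennikov and Sokolov \cite{RS} showed that an element $bg$, with $b=(b_x)_{x\in X}$, belongs to $\mu(E)$ if and only if
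\begin{equation}\label{eq_RS}
\sum_{x\in X}b_x(\bar x-1)=g-1.
\end{equation}
In 1980 Yabanzhi asked for a criterion of membership in $\mu(E)$ for an arbitrary variety \cite[Problem 7.58]{Kou}. We know of no earlier criterion in this generality.

Our answer is as follows. Let $B[z]$ be the $\VV$-free group on the $t_{g,x}$ and one more letter $z$. For $h\in G$ define a homomorphism
$$\partial_h:B\to B[z],\qquad t_{g,x}\mapsto z^{\delta(h,g)}\;t_{g,x}\;z^{-\delta(h,g\bar x)},$$
where $\delta$ is the Kronecker symbol. Then $bg\in\mu(E)$ if and only if
\begin{equation}\label{eq_main}
\partial_h(b)=z^{\delta(h,1)}\;b\;z^{-\delta(h,g)}\qquad\text{for all } h\in G
\end{equation}
(Theorem \ref{criterion}). There is no restriction on $\VV$, $F$ or $R$, and for a given element only finitely many of these equations are nontrivial. For $\VV=\Ab$, equation \eqref{eq_main} compares the coefficients of $h$ on the two sides of \eqref{eq_RS}. It is then Kirchhoff's law for a flow on the Cayley graph of $G$, see \cite{MRUV}.

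A classical use of such embeddings is the study of conjugacy. The conjugacy problem was solved for free solvable groups in \cite{KR} and for free polynilpotent groups in \cite{Sa}. For finitely generated recursively presented $G$, it is solvable in $F/[R,R]$ if and only if the power problem is solvable in $G$ \cite{GSU}. A group is \textit{conjugacy separable} if any two non-conjugate elements remain non-conjugate in some finite quotient. Free solvable groups have this property \cite{RS}. Kolmakov \cite{Ko} gave conditions for $F/\gamma_k(R)$ to have it, and deduced it for free polynilpotent groups. All of these results concern the varieties $\NN_c$ of nilpotent groups of class at most $c$ and their products.

We treat an arbitrary nontrivial variety $\VV$. Suppose that $X$ is finite, $1\ne R\ne F$, and $G$ is torsion-free. The word \textit{closed} always refers to the profinite topology. We prove the following.
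\begin{itemize}
\item Two elements of $E$ are conjugate if and only if their images in $W$ are conjugate (Theorem \ref{frattini}).
\item Let the power problem be solvable in $G$. Then the conjugacy problem is solvable in $E$ if and only if it is solvable in the $\VV$-free group of countably infinite rank (Theorem \ref{algorithm}).
\item Let the cyclic subgroups of $G$ be closed. Then $E$ is conjugacy separable if and only if the $\VV$-free groups are (Theorem \ref{cs_iff}).
\end{itemize}
When $G$ has torsion we obtain sufficient conditions for conjugacy separability (Theorem \ref{cs_general}); we do not claim that they are necessary. They are enough to show that the free groups of every product of nilpotent and locally finite varieties, in any order, are conjugacy separable (Theorem \ref{products}).

In Section \ref{sec_image} we present $E$ as the equalizer of two maps from $W$ to a larger group and derive the criterion \eqref{eq_main}. In Section \ref{sec_conj} we reduce conjugacy in $E$ to the case of a cyclic group $G$. For infinite cyclic $G$ it is decided by a single equality in a $\VV$-free group. In Section \ref{sec_finite} we show that these reductions can be made uniformly over the finite quotients of $E$. Section \ref{sec_products} contains the applications to products of varieties.

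\section{The image of the embedding}\label{sec_image}

\begin{defin}
The \textit{Cayley graph} $\Gamma$ has vertex set $G$ and, for every $(g,x)\in G\times X$, an edge from $g$ to $g\bar x$. A word $f$ in $X^{\pm1}$ determines a path from $1$ to $\bar f$. We denote by $[f]$ the ordered product of the letters $t_{g,x}^{\pm1}$ along this path, where the sign records the direction in which the edge is traversed. Thus $\mu(f)=[f]\,\bar f$.
\end{defin}

Let $\dot G=\{\dot g\mid g\in G\}$ be a second copy of $G$. Consider the diagram of groups over $G$
\begin{equation}\label{eq_fork}
F\xrightarrow{\ \iota\ } F*G\ \underset{i_1}{\overset{i_0}{\rightrightarrows}}\ F*G*\dot G .
\end{equation}
Here $\iota$ and $i_0$ are the inclusions, while $i_1$ is the identity on $F$ and sends $g$ to $\dot g$. The parallel arrows are the first two cofaces of the cosimplicial object of iterated coproducts of $G$, freely multiplied by $F$. This cosimplicial object, and the description of limits as equalizers of its first two cofaces, can be found in \cite[Section 2]{IMP}.

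Let $K$ and $K^+$ be the kernels of the maps from $F*G$ and $F*G*\dot G$ to $G$. Put
\begin{equation}\label{eq_basis}
t_{g,x}=g\,x\,(g\bar x)^{-1},\qquad z_g=\dot g\,g^{-1},
\end{equation}
so that $z_1=1$.

\begin{lem}\label{bases}
The group $K$ is free on the $t_{g,x}$. The group $K^+$ is free on the $t_{g,x}$ and the $z_h$, $h\neq1$.
\end{lem}
\begin{proof}
Let $P$ be the free group on symbols $t_{g,x}$ and $z_h$, $h\ne1$, and put $z_1=1$. The formulas
\begin{equation}\label{eq_action}
g\,t_{h,x}\,g^{-1}=t_{gh,x},\qquad g\,z_h\,g^{-1}=z_g^{-1}z_{gh}
\end{equation}
define an action of $G$ on $P$. The assignments $x\mapsto t_{1,x}\bar x$, $g\mapsto g$, $\dot g\mapsto z_gg$ define a homomorphism $F*G*\dot G\to P\rtimes G$ over $G$, and \eqref{eq_basis} defines its inverse. The same argument without the letters $z_h$ applies to $K$.
\end{proof}

It follows that $B=K/V(K)$ and $W=(F*G)/V(K)$, and that $\mu$ is induced by $\iota$. We put
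$$B^+=K^+/V(K^+),\qquad W^+=(F*G*\dot G)/V(K^+)=B^+\rtimes G .$$
The maps $i_0,i_1$ induce homomorphisms $W\to W^+$, denoted by the same symbols, with $i_0\mu=i_1\mu$. The first one is the obvious inclusion, and the second is given by
\begin{equation}\label{eq_i1}
i_1(t_{g,x})=z_g\,t_{g,x}\,z_{g\bar x}^{-1},\qquad i_1(g)=z_g\,g .
\end{equation}

On kernels, the diagram \eqref{eq_fork} is a split equalizer:

\begin{lem}\label{split}
There are homomorphisms $r:K\to R$ and $r^+:K^+\to K$ such that
$$r\iota=\mathrm{id}_R,\qquad r^+i_0=\mathrm{id}_K,\qquad r^+i_1=\iota r .$$
\end{lem}
\begin{proof}
Choose a set-theoretic section $s:G\to F$ with $s(1)=1$, and put
$$r(t_{g,x})=s(g)\,x\,s(g\bar x)^{-1},\qquad r^+(t_{g,x})=t_{g,x},\qquad r^+(z_g)=s(g)\,g^{-1}.$$
The map $r$ is the Reidemeister--Schreier rewriting. The product $r([f])$ telescopes to $f\,s(\bar f)^{-1}$, which gives the first identity. The second is clear. For the third, \eqref{eq_i1} gives
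$$r^+i_1(t_{g,x})=s(g)g^{-1}\cdot gx(g\bar x)^{-1}\cdot (g\bar x)\,s(g\bar x)^{-1}=\iota r(t_{g,x}).\qedhere$$
\end{proof}

These identities survive the functor $H\mapsto H/V(H)$. We keep the names $r$ and $r^+$ for the induced maps $B\to R/V(R)$ and $B^+\to B$. The first identity recovers the injectivity of $\mu$, and the other two determine its image.

\begin{thm}\label{criterion}
Let $\VV$ be any variety and let $w=bg\in W$, where $b\in B$ and $g\in G$. The following are equivalent:
\begin{enumerate}
\item $w\in\mu(E)$;
\item $\partial_h(b)=z^{\delta(h,1)}\,b\,z^{-\delta(h,g)}$ for all $h\in G$;
\item $i_0(w)=i_1(w)$.
\end{enumerate}
\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. Let $b=[f]$ and $g=\bar f$. Consider the letter of $[f]$ which corresponds to a step of the path from a vertex $k$ to a vertex $k'$. The map $\partial_h$ multiplies it by $z^{\delta(h,k)}$ on the left and by $z^{-\delta(h,k')}$ on the right. All the inner powers of $z$ cancel.

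$(2)\Rightarrow(3)$. For $h\neq 1$ let $\theta_h$ be the endomorphism of $B^+$ which fixes all the $z_k$ and acts on the $t_{k,x}$ as $\partial_h$ with $z$ replaced by $z_h$. By (2) we have $\theta_h(b)=b\,z_h^{-\delta(h,g)}$. Fix a word representing $b$. Let $H\subset G$ be a finite set containing $g$ and the ends of all edges which occur in this word, and let $\theta$ be the composite of the $\theta_h$, $h\in H\setminus\{1\}$, in any order. Then $\theta(b)=b\,z_g^{-1}$. By \eqref{eq_i1}, $\theta$ agrees with $i_1$ on every letter of $b$. Hence
$$i_1(w)=b\,z_g^{-1}\cdot z_g\,g=i_0(w).$$

$(3)\Rightarrow(1)$. The elements satisfying (3) form a subgroup of $W$ which contains $\mu(E)$. Since $\mu(E)$ maps onto $G$, we may assume that $w\in B$. Then Lemma \ref{split} gives $w=r^+i_0(w)=r^+i_1(w)=\mu r(w)$.
\end{proof}

Condition (2) is automatic unless $h$ is $1$, $g$, or an end of an edge occurring in $b$. This gives the following.

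\begin{cor}
Let $X$ be finite. If the word problem is solvable in $G$ and in the $\VV$-free group of countably infinite rank, then membership in the subgroup $\mu(E)$ of $W$ is decidable.
\end{cor}

Condition (3) allows one to descend conjugating elements from $W$ to $E$.

\begin{lem}\label{centralizer}
Suppose that the image $g\in G$ of an element $w\in W^+$ has infinite order. Then $w$ commutes with no nontrivial element of $B^+$.
\end{lem}
\begin{proof}
Let $c\in B^+$ commute with $w$. Let $S$ be a finite part of the basis of $B^+$ with $c\in\gen S$, and let $\rho$ be the retraction of $B^+$ onto $\gen S$ which kills the other basis elements. By \eqref{eq_action}, for large $k$ the element $g^kcg^{-k}$ is a word in basis elements outside $S$, so $\rho$ kills it. Since $w^k\in B^+g^k$, the element $c=w^kcw^{-k}$ is conjugate to $g^kcg^{-k}$ in $B^+$. Therefore $c=\rho(c)=1$.
\end{proof}

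\begin{thm}\label{frattini}
Let $u,v\in E$ and $w\in W$ satisfy $w\mu(u)w^{-1}=\mu(v)$. If $\bar u$ has infinite order, then $w\in\mu(E)$. If $\bar u=1$, then $u$ and $v$ are conjugate in $E$. In particular, for torsion-free $G$, elements of $E$ which are conjugate in $W$ are conjugate in $E$.
\end{thm}
\begin{proof}
Both $i_0(w)$ and $i_1(w)$ conjugate $i_0\mu(u)$ to $i_0\mu(v)$. Hence $i_0(w)^{-1}i_1(w)\in B^+$ commutes with $i_0\mu(u)$. If $\bar u$ has infinite order, then $i_0(w)=i_1(w)$ by Lemma \ref{centralizer}, and $w\in\mu(E)$ by Theorem \ref{criterion}.

If $\bar u=1$, write $w=b\,\mu(f)$ with $b\in B$ and $f\in E$. The equality $b\,\mu(fuf^{-1})\,b^{-1}=\mu(v)$ holds in $B$, and it remains to apply $r$.
\end{proof}

\begin{rmk}
For $\VV=\Ab$ the last assertion is due to Remeslennikov and Sokolov \cite{RS}. It can fail when $G$ has torsion. Take $F=\gen x$, $G=\Z/p$, and the variety of abelian groups of prime exponent $p$. Then $x$ and $x^{p+1}$ are distinct in the abelian group $E=\Z/p^2$, but they are conjugate in $W=\Z/p\wr\Z/p$.
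\end{rmk}

\section{Conjugacy}\label{sec_conj}

From now on $X$ is finite and $\VV$ is nontrivial. We fix a prime $p$ with $\Z/p\in\VV$. If $u,v\in F$ normalize a subgroup $H\le F$, we write
$$u\sim_{H,\VV}v$$
when $fuf^{-1}\in vV(H)$ for some $f\in H$.

\begin{defin}
An element $v\in F$ is \textit{degenerate} for the pair $(R,\VV)$ if $\mu(v)=b\,\bar v\,b^{-1}$ for some $b\in B$.
\end{defin}

\begin{lem}\label{degenerate}
\begin{enumerate}
\item If $v$ is degenerate, then $\bar v$ has finite order $m$ and $v^m\in V(R)$.
\item If $\bar v$ has finite order $m$, and $\Z/q\in\VV$ for some prime $q$ dividing $m$, then $v^m\notin V(R)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $g=\bar v$ and suppose that $g$ has infinite order. Choose a function $\psi:G\to\Z/p$ with $\psi(gh)=\psi(h)+1$ for all $h$. The homomorphism
$$\chi:B\to\Z/p,\qquad t_{h,x}\mapsto\psi(h\bar x)-\psi(h),$$
is invariant under conjugation by $g$, so it kills $[v]=b\cdot gb^{-1}g^{-1}$. On the other hand $\chi([v])=\psi(g)-\psi(1)=1$. Thus $g$ has finite order $m$, and $\mu(v^m)=bg^mb^{-1}=1$.

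(2) The group $\gen vR$ is free, so its homomorphism to $\Z/m$ with kernel $R$ and $v\mapsto1$ lifts to a homomorphism $\varphi$ to $\Z$. The homomorphism $R\to\Z/q$ given by $f\mapsto\varphi(f)/m$ kills $V(R)$ and sends $v^m$ to $1$.
\end{proof}

The next proposition leaves only finitely many possibilities for a conjugating element, modulo $R$ and powers of $v$. For $\VV=\Ab$ it corresponds to the comparison of supports of flows in \cite{GSU}.

\begin{prop}\label{cyclic_perm}
Let $u,v$ be words in $X^{\pm1}$, with $v$ not degenerate, and let $fuf^{-1}\in vV(R)$ for some $f\in F$. Then there are initial segments $u_0$ of $u$ and $v_0$ of $v$, and an integer $k$, such that $v_0^{-1}v^kfu_0\in R$. In particular,
$$u_0^{-1}uu_0\sim_{R,\VV}v_0^{-1}vv_0 .$$
\end{prop}
\begin{proof}
Put $g=\bar v$ and $h=\bar f$. Then $h\bar uh^{-1}=g$, and
$$\mu(v)=[f]\cdot(h[u]h^{-1})\,g\cdot[f]^{-1}.$$
Let $S$ be the union of the $\gen g$-orbits of the edges of the path of $v$. Let $\rho$ be the endomorphism of $B\rtimes\gen g$ which fixes $g$ and the letters $t_e$, $e\in S$, and kills the other letters. It fixes $\mu(v)$. Since $v$ is not degenerate, the displayed formula shows that $\rho(h[u]h^{-1})\neq1$.

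Hence there are an edge $e$ of the path of $u$ and an integer $k$ such that $g^khe$ is an edge of the path of $v$. The origins of these two edges are $\bar u_0$ and $\bar v_0$ for some initial segments $u_0,v_0$, and so $g^kh\bar u_0=\bar v_0$. The element $v_0^{-1}v^kfu_0\in R$ conjugates $u_0^{-1}uu_0$ to $v_0^{-1}vv_0$ modulo $V(R)$.
\end{proof}

\begin{cor}\label{centralizer_R}
If $G$ is torsion-free, then the centralizer in $E$ of a nontrivial element of $R/V(R)$ is contained in $R/V(R)$.
\end{cor}
\begin{proof}
Such an element is not degenerate by Lemma \ref{degenerate}. By Proposition \ref{cyclic_perm} with $u=v$, its centralizer has finite image in $G$.
\end{proof}

It remains to understand the relation $u\sim_{R,\VV}v$, which requires $\bar u=\bar v$. We pass to a finitely generated subgroup by a standard covering space argument, as in \cite{St}. For a normal subgroup $N$ of $G$, let $R_N$ be its preimage in $F$.

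\begin{defin}\label{local}
Let $u,v$ be words with $\bar u=\bar v=g$, and put $C=\gen g$. They determine closed paths at the base vertex of the graph $C\backslash\Gamma$, whose fundamental group is $\gen uR$. Let $\Delta$ be the union of these two paths. The \textit{local subgroup} of $u,v$ is the finitely generated group $D=\pi_1(\Delta)\le F$. A normal subgroup $N$ of $G$ is \textit{admissible} if $\Delta$ embeds in $CN\backslash\Gamma$.
\end{defin}

The trivial subgroup is admissible. If $C$ is closed in $G$, then all sufficiently small normal subgroups of finite index are admissible, since only finitely many cosets of $C$ have to be kept distinct.

\begin{lem}\label{retraction}
Let $N$ be admissible. Then, for every variety $\UU$,
$$D\cap U(R_N)=U(D\cap R_N),$$
and $u\sim_{R_N,\UU}v$ if and only if $u\sim_{D\cap R_N,\UU}v$.
\end{lem}
\begin{proof}
The group $D$ is a free factor of $\pi_1(CN\backslash\Gamma)=\gen uR_N$. Send every basis element of a complementary factor to a power of $u$ congruent to it modulo $R_N$. This defines a retraction $\gen uR_N\to D$ which maps $R_N$ onto $D\cap R_N$, and hence $U(R_N)$ onto $U(D\cap R_N)$. Both assertions follow.
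\end{proof}

Suppose now that $g$ has infinite order. Let $\varphi:D\to\Z$ be given by $\bar d=g^{\varphi(d)}$, and put $D_m=\varphi^{-1}(m\Z)$ for $m\geq0$. Thus $D_0=D\cap R$, and $D\cap R_N=D_m$ if $g$ has finite order $m$ modulo $N$. By Nielsen transformations we find a basis $\{a\}\sqcup Y$ of $D$ with $\varphi(a)=1$ and $\varphi(Y)=0$. For $\alpha\in D_0$ write $\alpha_i=a^i\alpha a^{-i}$. The group $D_0$ is free on the elements $y_i$, where $y\in Y$, $i\in\Z$. For $I\subset\Z$ let $\rho_I$ be the retraction of $D_0$ which fixes the $y_i$ with $i\in I$ and kills the others.

After conjugating $u$ and $v$ by the same power of $a$, which does not affect the relations $\sim_{D_m,\UU}$, we may write
$$u=\alpha a,\qquad v=\beta a,$$
where $\alpha$ and $\beta$ involve only the $y_i$ with $0\le i\le \ell$, for some $\ell\geq 1$. Put
$$\nu(\alpha)=\rho_{[0,\ell]}(\alpha_{-\ell}\,\alpha_{-\ell+1}\cdots\alpha_{\ell}).$$
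This element replaces the ordered product of coordinates that Matthews \cite{Ma} uses in ordinary wreath products. Note that neither $\nu$ nor $\ell$ depends on the variety.

\begin{prop}\label{norm}
For every variety $\UU$ and every $m>2\ell$, the following are equivalent:
\begin{enumerate}
\item $u\sim_{D_0,\UU}v$;
\item $u\sim_{D_m,\UU}v$;
\item $\nu(\alpha)\equiv\nu(\beta)$ modulo $U(D_0)$.
\end{enumerate}
\end{prop}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$. The elements
$$a^{-\ell}u^ma^{\ell}=\alpha_{-\ell}\cdots\alpha_{m-\ell-1}\,a^m,\qquad a^{-\ell}v^ma^{\ell}=\beta_{-\ell}\cdots\beta_{m-\ell-1}\,a^m$$
are conjugate in $D_m/U(D_m)$. The group $D_m$ is free on $a^m$ and the $y_i$ with $-\ell\le i<m-\ell$. Define $\tau:D_m\to D_0$ on this basis by
$$\tau(y_i)=\rho_{[0,\ell]}(y_i),\qquad \tau(a^m)=\nu(\alpha)^{-1}.$$
For $m-\ell\le i<m$ the element $y_i=a^my_{i-m}a^{-m}$ is killed by $\tau$. It is also killed by $\rho_{[0,\ell]}$, since $m>2\ell$. So $\tau$ agrees with $\rho_{[0,\ell]}$ on all letters $y_i$ which occur in the two products above. It therefore sends these products to $1$ and to $\nu(\beta)\nu(\alpha)^{-1}$. These images are conjugate in $D_0/U(D_0)$, which proves (3).

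$(3)\Rightarrow(1)$. We compute modulo $U(D_0)$. Write $\nu(\alpha)=P_\alpha\,\alpha\,Q_\alpha$, where
$$P_\alpha=\rho_{[0,\ell]}(\alpha_{-\ell}\cdots\alpha_{-1}),\qquad Q_\alpha=\rho_{[1,\ell]}(\alpha_1\cdots\alpha_\ell).$$
The retraction $\rho_{[0,\ell-1]}$ fixes $P_\alpha$, and
$$\rho_{[0,\ell-1]}(\alpha\,Q_\alpha)=\rho_{[0,\ell-1]}(\alpha_0\cdots\alpha_{\ell-1})=a^{-1}Q_\alpha a .$$
The same holds for $\beta$. Put $w=P_\alpha^{-1}P_\beta$. Applying $\rho_{[0,\ell-1]}$ to (3), we get $awa^{-1}=Q_\alpha Q_\beta^{-1}$. Condition (3) itself says that $\alpha\,Q_\alpha Q_\beta^{-1}=w\beta$. Hence
$$uw=\alpha\,(awa^{-1})\,a=w\beta a=wv.\qedhere$$
\end{proof}

Recall that the \textit{power problem} asks, for given $g,h\in G$, whether $h\in\gen g$. It includes the word problem.

\begin{thm}\label{algorithm}
Let $1\neq R\neq F$, and let $G$ be torsion-free with solvable power problem. Then the conjugacy problem is solvable in $E$ if and only if it is solvable in the $\VV$-free group of countably infinite rank.
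\end{thm}
\begin{proof}
Suppose that it is solvable in the $\VV$-free group. The word problem in $E$ is then solvable by means of $\mu$. Let $u,v$ be words; we may assume that $v\neq1$ in $E$. Then $v$ is not degenerate, by Lemma \ref{degenerate}. By Proposition \ref{cyclic_perm}, it suffices to test the relation $\sim_{R,\VV}$ on the finitely many pairs of cyclic permutations of $u$ and $v$ which have equal images in $G$.

So let $\bar u=\bar v=g$. Using the power problem, we construct the graph $\Delta$ and a basis of $D$, and rewrite $u,v$ in this basis. By Lemma \ref{retraction} we have to decide whether $u\sim_{D\cap R,\VV}v$. If $g=1$, this is an instance of the conjugacy problem in $D/V(D)$. If $g\neq1$, we compute $\varphi$, $\alpha$ and $\beta$, and test the equality in Proposition \ref{norm}(3).

Conversely, suppose that the conjugacy problem is solvable in $E$. The group $R$ has infinite rank, being a nontrivial normal subgroup of infinite index in $F$. It has a computable Schreier basis, since the word problem in $G$ is solvable. So it suffices to decide whether two nontrivial elements $u,v$ of $R/V(R)$ are conjugate in this subgroup. If they are not conjugate in $E$, the answer is negative. Otherwise we find a conjugating element $f\in E$ by enumeration. By Corollary \ref{centralizer_R}, the answer is positive exactly when $\bar f=1$.
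\end{proof}

\section{Finite quotients}\label{sec_finite}

\begin{defin}
A \textit{level} is a pair $(N,\LL)$, where $N$ is a normal subgroup of finite index in $G$, and $\LL$ is a subvariety of $\VV$ which contains $\Z/p$ and is generated by a finite group. A level becomes \textit{finer} when $N$ decreases and $\LL$ increases.
\end{defin}

Any two levels have a common refinement. A variety generated by a finite group is locally finite, so $F/L(R_N)$ is a finite quotient of $E$. The results of Section \ref{sec_conj} apply to it, with $(R_N,\LL)$ in place of $(R,\VV)$. Note also that any homomorphism from a group $H$ to a finite group in $\VV$ kills $L(H)$ for some $\LL$ as above.

The properties of $\VV$-free groups used below (residual finiteness, conjugacy separability, closedness of cyclic subgroups) hold in all ranks as soon as they hold in all finite ranks. This follows by retracting onto finitely many generators.

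The first lemma is the theorem of Baumslag and Dunwoody \cite{Ba}, \cite{Du}, in the form that we need.

\begin{lem}\label{rf}
If $G$ and the $\VV$-free groups are residually finite, then the intersection of the subgroups $L(R_N)$ over all levels is $V(R)$.
\end{lem}
\begin{proof}
An element $u$ of the intersection lies in $R$. Let $D\le R$ be the local subgroup of the pair $u,u$. There is an admissible $N$ of finite index, so $u\in L(D)$ for all $\LL$ by Lemma \ref{retraction}. Hence $u\in V(D)$.
\end{proof}

\begin{thm}\label{cs_general}
Suppose that the following conditions hold.
\begin{enumerate}
\item[(a)] All cyclic subgroups of $G$, including the trivial one, are closed.
\item[(b)] Let $m\geq1$ be the order of an element of $G$. Then $D/V(H)$ is conjugacy separable whenever $D$ is a finitely generated free group and $H$ is a normal subgroup with $D/H\cong\Z/m$.
\item[(c)] If $\VV$ has finite exponent $e$, then every element of $G$ of finite order prime to $e$ has a closed conjugacy class.
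\end{enumerate}
Then $E$ is conjugacy separable.
\end{thm}
\begin{proof}
By (a), and by (b) for $m=1$, Lemma \ref{rf} applies. Let $u,v$ be words which are conjugate in every finite quotient of $E$.

\smallskip\noindent
\textit{Case 1: $\bar v$ has finite order $m$ and $v^m\in V(R)$.} Then $u^m\in V(R)$ by Lemma \ref{rf}. If $m=1$, both elements are trivial in $E$. If $m>1$, then by Lemma \ref{degenerate}(2) the variety $\VV$ has finite exponent prime to $m$. By (c) we may conjugate $u$ so that $\bar u=\bar v$.

Let $D$ be the local subgroup of $u,v$ and put $H=D\cap R$. By Lemma \ref{retraction}, $u^m,v^m\in V(H)$. For every $\LL$, the elements $u$ and $v$ generate complements to the normal Hall subgroup $H/L(H)$ of the finite group $D/L(H)$. These complements are conjugate by the Schur--Zassenhaus theorem. Since $u$ and $v$ have the same image in the cyclic group $D/H$, they are themselves conjugate in $D/L(H)$. By (b) they are conjugate in $D/V(H)$, and hence in $E$.

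\smallskip\noindent
\textit{Case 2: all other $v$.} We first show that $v$ is not degenerate for $(R_N,\LL)$ at all sufficiently fine levels. By Lemma \ref{degenerate}(1) it suffices to check that $v^m\notin L(R_N)$, where $m$ is the order of $\bar v$ modulo $N$.

If $\bar v$ has finite order, this order equals $m$ for small $N$, and the claim follows from Lemma \ref{rf}. If $\bar v$ has infinite order, take the local subgroup $D$ of the pair $v,v$. All small $N$ are admissible by (a). The homomorphism $D_m\to\Z/p$, $d\mapsto\varphi(d)/m$, sends $v^m$ to $1$. So $v^m$ does not belong to $L(D_m)=D\cap L(R_N)$.

Now Proposition \ref{cyclic_perm} shows that, at every sufficiently fine level, some cyclic permutations of $u$ and $v$ are related by $\sim_{R_N,\LL}$. There are only finitely many pairs of cyclic permutations, and the relation at one level implies it at all coarser levels. So one pair works at all levels. Replacing $u,v$ by this pair, we have
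$$u\sim_{R_N,\LL}v\qquad\text{for all levels }(N,\LL).$$
In particular $\bar u=\bar v$, because $G$ is residually finite. Let $D$ now be the local subgroup of $u,v$. By (a) and Lemma \ref{retraction},
\begin{equation}\label{eq_local}
u\sim_{D\cap R_N,\LL}v\qquad\text{for all small $N$ and all $\LL$.}
\end{equation}

If $\bar v$ has finite order, then $D\cap R_N=D\cap R$ for small $N$. By \eqref{eq_local}, $u$ and $v$ are conjugate in every finite quotient of $D/V(D\cap R)$. By (b) they are conjugate in this group, and hence in $E$.

If $\bar v$ has infinite order, take $\alpha,\beta,\ell$ as in Proposition \ref{norm}. Choose $N$ so small that \eqref{eq_local} holds and the order of $\bar v$ modulo $N$ exceeds $2\ell$. The proposition gives $\nu(\alpha)\equiv\nu(\beta)$ modulo $L(D_0)$ for all $\LL$. Since $D_0/V(D_0)$ is residually finite, the congruence holds modulo $V(D_0)$. A second application of Proposition \ref{norm} gives $u\sim_{D_0,\VV}v$, so $u$ and $v$ are conjugate in $E$.
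\end{proof}

\begin{thm}\label{cs_iff}
Let $1\neq R\neq F$, and let $G$ be a torsion-free group whose cyclic subgroups are closed. Then $E$ is conjugacy separable if and only if the $\VV$-free groups are conjugacy separable.
\end{thm}
\begin{proof}
Sufficiency is Theorem \ref{cs_general}: only $m=1$ occurs in (b), and (c) follows from (a).

Suppose that $E$ is conjugacy separable. As $R$ has infinite rank, it suffices to consider $D/V(D)$ for a finitely generated free factor $D$ of $R$. This group embeds in $E$, so it is residually finite. Let $u,v\in D$ be conjugate in all its finite quotients. We may assume that $v\notin V(D)$.

The elements $u,v$ are conjugate in all finite quotients of $E$, so $fuf^{-1}\in vV(R)$ for some $f\in F$. Choose $\LL$ with $v\notin L(D)$; then $v\notin L(R)$. There is $d\in D$ with $dud^{-1}\in vL(D)$, and $fd^{-1}$ centralizes $v$ in $F/L(R)$. By Corollary \ref{centralizer_R}, $f\in R$. Applying a retraction $R\to D$, we see that $u$ and $v$ are conjugate in $D/V(D)$.
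\end{proof}

To iterate Theorem \ref{cs_general} we need to know that $E$ inherits condition (a).

\begin{prop}\label{cyclic_closed}
Let $G$ be residually finite, and let the cyclic subgroups of the $\VV$-free groups be closed. Assume either that the cyclic subgroups of $G$ are closed, or that $\Ab\subset\VV$. Then the cyclic subgroups of $E$ are closed.
\end{prop}
\begin{proof}
The group $E$ is residually finite by Lemma \ref{rf}. Let $v$ belong to the closure of $\gen u$ in $E$.

Suppose that $\bar u$ has finite order $m$. Since $\gen u$ is a finite union of cosets of $\gen{u^m}$, we may assume that $\bar u=1$. Then $\bar v=1$. Let $D$ be the local subgroup of words representing $u,v$, and let $N$ be admissible of finite index. For every $\LL$ we have $v\in\gen uL(R_N)$, and so $v\in\gen uL(D)$ by Lemma \ref{retraction}. Therefore $v\in\gen uV(D)$.

Now let $\bar u$ have infinite order. If $\gen{\bar u}$ is closed, then $\bar v=\bar u^j$ for some $j$. The element $vu^{-j}\in R/V(R)$ commutes with $u$, since it does so in every finite quotient. It is trivial by Lemma \ref{centralizer}.

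Finally, let $\Ab\subset\VV$. Choose $N$ of finite index with $\bar u\notin N$. The group $A=F/[R_N,R_N]$ is a finitely generated virtually abelian quotient of $E$. By Lemma \ref{degenerate}(2) for $(R_N,\Ab)$, a power of $u$ is a nonzero element of the free abelian group $R_N/[R_N,R_N]$, so $u$ has infinite order in $A$. All subgroups of $A$ are closed. Hence $v$ agrees in $A$ with some $u^j$, and the closure of $\gen u$ in the profinite completion $\widehat A$ is isomorphic to $\widehat\Z$. It follows that the closure of $\gen u$ in $\widehat E$ maps injectively to $\widehat A$. Thus $v=u^j$.
\end{proof}

\section{Products of varieties}\label{sec_products}

The verbal subgroup of a group $H$ for the product variety $\UU\VV$ is $U(V(H))$. For many products, residual finiteness is the only hypothesis on $G$ that is needed.

\begin{thm}\label{decomposable}
Let $\UU$ and $\VV$ be nontrivial varieties. Suppose that the $\UU$-free groups are conjugacy separable, and that the $\VV$-free groups are torsion-free and have closed cyclic subgroups. Then $F/U(V(R))$ is conjugacy separable whenever $F/R$ is residually finite.
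\end{thm}
\begin{proof}
We have $\Ab\subset\VV$, so the cyclic subgroups of $E=F/V(R)$ are closed by Proposition \ref{cyclic_closed}. The group $E$ is also torsion-free. Indeed, let $v\in E$ have finite order, and let $m$ be the order of $\bar v$. Then $v^m=1$, because $R/V(R)$ is torsion-free, and Lemma \ref{degenerate}(2) forces $m=1$. Now apply Theorem \ref{cs_general} to the pair $(V(R),\UU)$.
\end{proof}

We will use two classical facts. In a polycyclic-by-finite group all subgroups are closed (Mal'cev), and such a group is conjugacy separable (Remeslennikov and Formanek); see \cite[Chapters 1 and 4]{Se}. By the first fact, Theorem \ref{decomposable} applies to $\VV=\NN_c$ for every $c\geq1$. Theorem \ref{cs_iff} gives a converse: the free groups of $\UU\NN_c$ are conjugacy separable if and only if those of $\UU$ are.

\begin{thm}\label{products}
Let $\VV=\VV_1\cdots\VV_k$, where the finitely generated groups in each $\VV_i$ are polycyclic-by-finite; for example, each $\VV_i$ may be nilpotent or locally finite. If $G$ is conjugacy separable and its cyclic subgroups are closed, then $F/V(R)$ has the same two properties. In particular, the $\VV$-free groups are conjugacy separable.
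\end{thm}
\begin{proof}
By induction it suffices to treat $k=1$. Then the finitely generated $\VV$-free groups, and the groups $D/V(H)$ in condition (b), are polycyclic-by-finite. So Theorem \ref{cs_general} and Proposition \ref{cyclic_closed} apply. The last assertion is the case $R=F$.
\end{proof}

Kolmakov's theorem on free polynilpotent groups \cite{Ko} is the case where $R=F$ and every factor is some $\NN_c$. Theorem \ref{products} also covers varieties whose free groups have torsion or are not solvable, such as $\mathrm{var}(S)\,\NN_c$ for any finite group $S$.

The table lists what has been proved about $E=F/V(R)$. In it, CS means conjugacy separable.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{4.7cm}||p{4.3cm}|p{4.7cm}|}
\hline
\textbf{Variety} $\VV$ & \textbf{Group} $G$ & \textbf{Conclusion}\\
\hline
any & any & $\mu(E)$ is defined by \eqref{eq_main}\\
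\hline
any & torsion-free & $\mu$ reflects conjugacy\\
\hline
conjugacy problem solvable in the free group of infinite rank & torsion-free, with solvable power problem & conjugacy problem solvable in $E$\\
\hline
free groups are CS & torsion-free, with closed cyclic subgroups & $E$ is CS\\
\hline
$\UU\NN_c$, where $\UU$ is nontrivial and its free groups are CS & residually finite & $E$ is CS\\
\hline
product of nilpotent and locally finite varieties & CS, with closed cyclic subgroups & $E$ is CS, with closed cyclic subgroups\\
\hline
\end{tabular}
\end{center}

\end{document}
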